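# Propagation of chaos beyond all orders for McKean–Vlasov SDEs: conditional independence given a complex common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all the finite-size corrections to the mean-field limit can be collected in one stochastic Fokker–Planck equation, provided that its solution $u_t$ may take complex values. On any finite time interval, the joint law of all $N$ particles equals $\mathbb E[u_t^{\otimes N}]$ up to an error $Ce^{-cN}$ in total variation, and $u_t$ lies at distance $O(N^{-1/2})$ from the McKean–Vlasov density. The equation is explicit and has no frequency cutoff. The result holds on the torus for pair interactions, and for bounded measurable drifts and Lipschitz elliptic diffusion matrices that both depend analytically on the law. The proof tests the backward Kolmogorov equation of the particle system against complex tensor powers.

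**Résumé.** Nous montrons que toutes les corrections de taille finie à la limite de champ moyen sont décrites par une seule équation de Fokker–Planck stochastique, à solution complexe $u_t$. La loi jointe des $N$ particules vaut $\mathbb E[u_t^{\otimes N}]$ à une erreur $Ce^{-cN}$ près en variation totale. La dérive et la diffusion peuvent toutes deux dépendre analytiquement de la loi.

## 1. Introduction

Consider, on the torus $\mathbb T^d$, the McKean–Vlasov equation
$$dX_t=b(X_t,\mu_t)\,dt+\sqrt{2a(X_t,\mu_t)}\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\tag{1.1}$$
and the particle system
$$dX^i_t=b(X^i_t,\mu^N_t)\,dt+\sqrt{2a(X^i_t,\mu^N_t)}\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\tag{1.2}$$
started from $\mu_0^{\otimes N}$. Write $p^N_t$ for the joint density of the particles and $p^{k,N}_t$ for that of the first $k$. Propagation of chaos [20] is the convergence of $p_t^{k,N}$ to $\mu_t^{\otimes k}$.

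Chaudru de Raynal and Frikha [4] proved, for Hölder coefficients, that $p^{1,N}_t-\mu_t$ is of order $1/N$, and they identified the first term of its expansion. Expansions to any fixed order were obtained for smooth coefficients in [3] and for bounded pair drifts in [12]. The optimal rate $k/N$ for marginals was proved in [17]. Recently, Duerinckx and Jabin [9] identified the limit of the full likelihood ratio $p_t^N/\mu_t^{\otimes N}$ for singular Newtonian systems. Each further order requires a new correction, solving an equation in more variables.

Our objective is a single equation for a one-particle density that contains every order. The two natural candidates have known limitations.

- The Dean–Kawasaki equation has no solution other than the particle system itself [16]. Its discretizations reach arbitrary algebraic orders [5, 6].
- A McKean–Vlasov equation with common noise produces a mixture of product measures. For such mixtures the error $1/N$ of the finite de Finetti theorem [7] cannot be improved, even for very simple interactions (Proposition 3.4).

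We show that the second obstruction disappears when the common noise is complex.

Our first contribution concerns pair interactions. We add an explicit complex Gaussian noise of size $N^{-1/2}$ to the limiting Fokker–Planck equation and prove that
$$\big\|p^N_t-\mathbb E[u_t^{\otimes N}]\big\|_{L^1}\le Ce^{-cN}.$$
The estimate covers all $N$ particles and any time horizon, with no smallness condition on the interaction.

Our second contribution is the same estimate for a nonlinear dependence on the law, in both the drift and the diffusion matrix. The direct analogue of the first equation would contain a second-order operator multiplied by white noise. We avoid this by treating the moments of the empirical measure as an additional variable.

The idea of representing two-body terms by complex noise comes from physics. It underlies the Poisson representation [10], the positive-$P$ representation [8] and the stochastic Hartree equation of Carusotto, Castin and Dalibard [2], which is the closest to our first equation. Nonlinear equations of this kind can give wrong answers because of boundary terms created by large excursions [11]. The difficulty is that $\|u^{\otimes N}\|_{L^1}$ can be exponentially large, so exponentially rare excursions are not automatically negligible. We control them by killing the process on a barrier that widens with time. We also use the $L^1$ contraction of the particle semigroup to compare with an approximate solution, as in [9]. Abstract signed mixtures exist for every exchangeable law [13], but they come with neither an equation nor a concentration estimate.

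Our results do not contain those of [4]. We work on the torus, the diffusion matrix is Lipschitz in space, and the dependence on the law is analytic. We do not treat Hölder diffusion matrices or singular interactions.

Section 2 gathers elementary facts on complex tensor powers, and Section 3 states the results. Section 4 studies the backward Kolmogorov equation, and Section 5 contains the main proofs. Two technical points are deferred to the appendices.

**Notations.** The torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries its normalized Lebesgue measure, and measures are identified with their densities. Function and sequence spaces are complex. We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^d)$ and $|\cdot|$ for that of $\ell^2$, whose canonical basis is $(e_p)$. We set
$$\langle u,f\rangle=\int uf,\qquad [f]_u=(f-\langle u,f\rangle)\,u .$$
This pairing and all stochastic brackets are bilinear, without conjugation. The horizon $T>0$ is fixed. The constants $C,c>0$ depend on $T$, $\mu_0$ and the coefficients, but not on $N$.

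## 2. Preliminaries: complex tensor powers

### 2.1. Polynomials and complex noise

For a function $\Phi$ of $\mathbf x=(x_1,\dots,x_N)$, the map $\Psi(u)=\langle u^{\otimes N},\Phi\rangle$ is a homogeneous polynomial of degree $N$. Its derivative $D\Psi[f]$ is the sum of the $N$ terms in which one factor $u$ is replaced by $f$. Similarly, $D^2\Psi[f,f']$ is a sum over ordered pairs of distinct factors. In particular,
$$D\Psi[u]=N\Psi,\qquad D^2\Psi[f,u]=(N-1)D\Psi[f].\tag{2.1}$$

Throughout, $(Z_n)$ are independent complex Brownian motions, normalized by $d\langle Z_n,\bar Z_n\rangle=dt$. Thus $\langle Z_n,Z_n\rangle=\langle\bar Z_n,\bar Z_n\rangle=0$.

Third derivatives will be produced by jumps. Let $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ have density $1+\operatorname{Re}(\zeta_1\zeta_2\zeta_3)$ with respect to the uniform law on the product of three unit circles. If $f$ is holomorphic near the closed unit polydisc, integrating its Taylor series gives
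$$\mathbb Ef(\zeta)=f(0)+\tfrac12\partial_1\partial_2\partial_3f(0).\tag{2.2}$$
In particular, $\mathbb E\zeta_j=0$.

### 2.2. The size of a tensor power

**Lemma 2.1.** *Let $\rho\ge m_*>0$ be a probability density and let $\gamma=1/(2m_*)$. If $u\in L^2$ and $\int u=1$, then*
$$\|u^{\otimes N}\|_{L^1}\le\Big(\int\frac{|u|^2}{\rho}\Big)^{N/2}\le e^{\gamma N\|u-\rho\|^2}.$$

*Proof.* The first bound is the Cauchy–Schwarz inequality. The second follows from $\int|u|^2/\rho=1+\int|u-\rho|^2/\rho$. ∎

It is essential below that the exponent is quadratic in $u-\rho$. This is why our noises preserve mass.

## 3. Overview, assumptions and main results

### 3.1. Assumptions and the limiting equation

We always assume:

**(HI)** $\mu_0\in L^2$ and $\inf\mu_0>0$.

The coefficients satisfy one of the next two assumptions.

**(HP)** The matrix $a=a(x)$ is symmetric, Lipschitz and positive definite, and
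$$b(x,m)=b_0(x)+\int\kappa(x,z)\,m(dz),\qquad \kappa(x,z)=\sum_n\alpha_n(x)\beta_n(z).$$
Here $b_0$ is bounded and Borel, the $\alpha_n$ are real Lipschitz vector fields, the $\beta_n$ are real Borel functions, and $\sum_n(|\alpha_n|^2+|\operatorname{div}\alpha_n|^2+\beta_n^2)$ is bounded.

**(HA)** There is a finite or countable family $\phi=(\phi_p)$ of real $C^2$ functions, with $w_p:=\|\phi_p\|_{C^2}>0$ and $\sum_p\sqrt{w_p}<\infty$, such that
$$a(x,m)=A(x,\langle m,\phi\rangle),\qquad b(x,m)=B(x,\langle m,\phi\rangle).$$
Let $Q=\prod_p[-w_p,w_p]$, a compact subset of $\ell^2$. The maps $y\mapsto A(\cdot,y)$ and $y\mapsto B(\cdot,y)$ are holomorphic near $3Q$, with values in the Lipschitz symmetric matrix fields and in the bounded Borel vector fields respectively. For $y\in3Q$ they are real and $A$ is positive definite.

For instance, (HP) holds for $\kappa(x,z)=K(x-z)$ if $\sum_k(1+|k|)|\hat K(k)|<\infty$. Assumption (HA) covers analytic functions of finitely many moments. Taking for $\phi$ the Fourier basis with weights $(1+|k|)^{-s}$, it also covers elliptic coefficients that are real analytic in $m\in H^{-s}$, where $s>2d+2$.

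Under (HA), compactness provides $\varepsilon_0,\nu>0$ with the following properties. On the $5\varepsilon_0$-neighbourhood of $3Q$, the maps $A$ and $B$ are bounded and Lipschitz in $y$, and $\operatorname{Re}(A\xi\cdot\bar\xi)\ge\nu|\xi|^2$. Under (HP), $\nu$ denotes the ellipticity constant of $a$.

In both cases (1.2) is well posed in law [19]. We denote its generator by $\mathcal L_N$ and its semigroup by $P_t$. The Fokker–Planck equation of (1.1) has a unique solution $\mu\in C([0,T];L^2)\cap L^2(0,T;H^1)$ made of probability densities (Appendix A). It is a divergence-form equation with bounded coefficients, so Aronson's Gaussian lower bound [1] gives $\mu_t\ge m_*>0$ on $[0,T]$. We set
$$\gamma=\frac1{2m_*},\qquad g(t)=1+\|\mu_t\|_{H^1}^2\in L^1(0,T).$$

*Killing* the process $u$ will mean setting it equal to $0$ from that time on.

### 3.2. Pair interactions

Under (HP), let
$$b_N[u](x)=b_0(x)+\frac1N\kappa(x,x)+\frac{N-1}N\int\kappa(x,z)u(z)\,dz,$$
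and consider the equation, with $u_0=\mu_0$,
$$du=\big(\nabla^2\!:\!(au)-\operatorname{div}(b_N[u]u)\big)dt+\frac1{\sqrt N}\sum_n\big(-\operatorname{div}(\alpha_nu)\,dZ_n+[\beta_n]_u\,d\bar Z_n\big).\tag{3.1}$$

**Theorem 3.1.** *Assume (HI) and (HP). There exist $N_0$ and a positive increasing function $r$ on $[0,T]$, independent of $N$, such that the following holds for $N\ge N_0$. Equation (3.1) has a unique solution, of mass one, up to the first time when $\|u_t-\mu_t\|=r(t)$. Kill it at that time. Then, for all $t\le T$ and $1\le k\le N$,*
$$\big\|p^{k,N}_t-\mathbb E[u_t^{\otimes k}]\big\|_{L^1}\le Ce^{-cN},\tag{3.2}$$
$$\mathbb P(u_t=0)\le Ce^{-cN},\qquad \mathbb E\,e^{cN\|u_t-\mu_t\|^2}\le C.\tag{3.3}$$

### 3.3. Law-dependent diffusion

Under (HA), set $\bar y_t=\langle\mu_t,\phi\rangle\in Q$ and
$$L_y=B(\cdot,y)\cdot\nabla+A(\cdot,y)\!:\!\nabla^2,\qquad \Gamma_{pq}=A(\cdot,y)\nabla\phi_p\cdot\nabla\phi_q,$$
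$$J_p=[L_y\phi_p]_u-2\operatorname{div}\big(uA(\cdot,y)\nabla\phi_p\big).$$
Let $L_y^*$ be the transpose of $L_y$ for the bilinear pairing. Put $\xi_p=\sqrt{w_p/N}\,Z_p$ and $\eta_p=\bar Z_p/\sqrt{Nw_p}$. Their only nonzero brackets are $d\langle\xi_p,\eta_p\rangle=dt/N$.

The state is now a pair $(u,y)\in L^2\times\ell^2$. Its **evolution** is
$$du=L_y^*u\,dt+\sum_pJ_p\,d\eta_p,\qquad dy_p=\langle u,L_y\phi_p\rangle\,dt+d\xi_p+\sum_q\langle u,\Gamma_{pq}\rangle\,d\eta_q,\tag{3.4}$$
together with jumps. For each ordered pair $(p,q)$, at rate $Nw_pw_q$ and with an independent copy of $\zeta$,
$$(u,y)\longmapsto\Big(u+\frac{2\zeta_3[\Gamma_{pq}]_u}{Nw_pw_q},\ y+\frac{\zeta_1e_p+\zeta_2e_q}N\Big).\tag{3.5}$$

The variable $y$ is generated from $u$ by a **refresh**. It takes no physical time and consists in running, for $s\in[0,1]$ and from $y=0$,
$$du=\varepsilon\sum_p[\phi_p]_u\,d\eta_p,\qquad dy_p=\langle u,\phi_p\rangle\,ds+\varepsilon^{-1}d\xi_p.\tag{3.6}$$

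Fix $\varepsilon,\delta>0$ and an integer $n_*$. Let $t_n=nT/n_*$ and $r_n=7^{\,n-n_*}\delta$. Start from $u_0=\mu_0$. Stage $n$ consists of a refresh from $u_{t_n}$, followed by the evolution on $(t_n,t_{n+1}]$, all with independent noises. Define
$$\mathcal E=\|v\|^2+\varepsilon^4|\tilde y|^2,\qquad (v,\tilde y)=\begin{cases}(u-\mu_{t_n},\ y-s\bar y_{t_n})&\text{during the refresh},\\ (u-\mu_t,\ y-\bar y_t)&\text{during the evolution}.\end{cases}$$
The process is killed as soon as $\mathcal E\ge\delta^2$, an event that we call an *exit*. It is also killed at $t_{n+1}$ if $\|v\|>r_{n+1}$ at that time.

**Theorem 3.2.** *Assume (HI) and (HA). There exist $\varepsilon,\delta,n_*$ and $N_0$, independent of $N$, such that for $N\ge N_0$ this process is well defined, has mass one until it is killed, and satisfies (3.2) and (3.3).*

### 3.4. Consequences

Taking $k=N$ in (3.2) determines the law of the empirical measure. For example, uniformly over real Borel functions $\psi$,
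$$\mathbb E\,e^{iN\langle\mu^N_t,\psi\rangle}=\mathbb E\,\langle u_t,e^{i\psi}\rangle^N+O(e^{-cN}).$$
Probabilities of events at time $t$ that exceed $e^{-cN/2}$ are reproduced with an exponentially small relative error.

For $k$ close to $N$, the expectation in (3.2) may involve large cancellations. There are none when $k$ is at most a small multiple of $N$, since Lemma 2.1 and (3.3) then give $\mathbb E\|u_t^{\otimes k}\|_{L^1}\le C$. In that range we also recover expansions of the usual type, to all orders at once.

**Corollary 3.3.** *In the setting of either theorem, let $G_m=\mathbb E[(u_t-\mu_t)^{\otimes m};u_t\ne0]$. Then $\|G_m\|_{L^2}\le(Cm/N)^{m/2}$ for $m\ge1$. For $k\le cN$ and every $n\ge0$,*
$$\Big\|p_t^{k,N}-\sum_{S\subset\{1,\dots,k\},\,|S|\le n}G_{|S|}(x_S)\prod_{i\notin S}\mu_t(x_i)\Big\|_{L^1}\le\Big(\frac{Ck}N\Big)^{\frac{n+1}2}+Ce^{-cN}.$$
*Moreover, $\|p_t^{k,N}-(p_t^{1,N})^{\otimes k}\|_{L^1}\le Ck/N$ for all $k\le N$.*

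Complex values cannot be avoided.

**Proposition 3.4.** *Let $d=1$, $a=1$, $b(x,m)=\int\sin(x-z)\,m(dz)$ and $\mu_0=1$. For every random real signed measure $\pi$ with $\mathbb E\|\pi\|_{TV}^2<\infty$,*
$$\big\|p^{2,N}_t-\mathbb E[\pi^{\otimes2}]\big\|_{TV}\ge\frac{1-e^{-3t}}{3N}-CN^{-3/2}.$$

## 4. The backward Kolmogorov equation

We use the following standard facts. On a torus, consider a strongly elliptic operator with complex Lipschitz second-order coefficients and bounded first-order coefficients. It has domain $H^2$ and generates an analytic semigroup on $L^2$, which depends holomorphically on the coefficients [14, Chapters VII and IX]. For $\mathcal L_N$, this semigroup is $P_t$.

Throughout the section, $F$ is a smooth function on $(\mathbb T^d)^N$ with $|F|\le1$.

### 4.1. The lifted equation

Assume (HA) and set $Y(\mathbf x)=\frac1N\sum_i\phi(x_i)\in Q$. For functions $\Phi(\mathbf x,y)$ that are holomorphic in $y$, write $\partial_p=\partial_{y_p}$ and define
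$$D_i=\nabla_{x_i}+\frac1N\sum_p\nabla\phi_p(x_i)\partial_p,\qquad \mathcal G=\sum_i\big(B(x_i,y)\cdot D_i+A(x_i,y)\!:\!D_iD_i\big).$$
On $\{y=Y(\mathbf x)\}$, this is the generator of the particles together with their moments. Expanding gives
$$\mathcal G=\sum_iL_y^{(i)}+\frac1N\sum_{i,p}M_p^{(i)}\partial_p+\frac1{N^2}\sum_{i,p,q}\Gamma_{pq}(x_i)\partial_p\partial_q,\tag{4.1}$$
where $M_pf=(L_y\phi_p)f+2A\nabla\phi_p\cdot\nabla f$ and the superscript $(i)$ indicates action on $x_i$. Each term of (4.1) acts on only one particle.

The next lemma is proved in Appendix B.

**Lemma 4.1.** *Let $\rho$ be a smooth positive probability density. Let $f$ be a bounded holomorphic map from the $\varepsilon_0$-neighbourhood of $Q$ to $L^2(\rho^{\otimes N})$. Then $f(z)(\mathbf x)$ has a version that is continuous in $z\in Q$ for almost every $\mathbf x$. The function $f[Y](\mathbf x):=f(Y(\mathbf x))(\mathbf x)$ satisfies*
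$$\|f[Y]\|_{L^2(\rho^{\otimes N})}\le C\sup_z\|f(z)\|_{L^2(\rho^{\otimes N})},$$
*with $C$ independent of $N$ and $\rho$. The map $f\mapsto f[Y]$ is also bounded for the $H^2$ norms, and derivatives up to order two are given by the chain rule.*

Call $\Phi(s,\mathbf x,y)$ *regular* if, on $\{\operatorname{dist}(y,Q)<3\varepsilon_0\}$, it is bounded and holomorphic in $y$ with values in $H^2$, and $C^1$ in $s$ with a bounded derivative in $L^2$. These bounds may depend on $N$.

**Proposition 4.2.** *Let $t'<t$. There exist regular functions $\Phi$ on $[t',t]$ and $\Phi^\circ$ on $[0,1]$ such that*
$$(\partial_s+\mathcal G)\Phi=0,\qquad \Phi(t)=F,$$
$$(\partial_s+Y\cdot\partial_y)\Phi^\circ=0,\qquad \Phi^\circ(1)=\Phi(t'),\qquad \Phi^\circ(0,\cdot,0)=P_{t-t'}F.$$
*For every smooth positive probability density $\rho$, the $L^2(\rho^{\otimes N})$ norms of $\Phi(s,\cdot,y)$ and $\Phi^\circ(s,\cdot,y)$ are at most*
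$$C\exp\big(C(1+\|\nabla\log\rho\|_\infty^2)\,N(t-t')\big).\tag{4.2}$$

*Proof. Step 1: shifted coefficients.* For $\operatorname{dist}(\theta,2Q)<5\varepsilon_0$, let
$$\mathcal L^\theta=\sum_i\big(B(x_i,\theta+Y)\cdot\nabla_i+A(x_i,\theta+Y)\!:\!\nabla_i^2\big),\qquad U^\theta(s)=e^{(t-s)\mathcal L^\theta}F.$$
Then $U^0(s)=P_{t-s}F$. For fixed $N$, the functions $U^\theta$ are bounded in $C([t',t];H^2)\cap C^1([t',t];L^2)$ and holomorphic in $\theta$.

An integration by parts gives
$$-\frac d{ds}\int|U^\theta|^2\rho^{\otimes N}=2\operatorname{Re}\sum_i\int\big(-A\nabla_iU^\theta\cdot\nabla_i\overline{U^\theta}+\overline{U^\theta}\,c_i\cdot\nabla_iU^\theta\big)\rho^{\otimes N},$$
where $c_i=B-\operatorname{div}_{x_i}[A(x_i,\theta+Y)]-A\nabla\log\rho(x_i)$. We have $|c_i|\le C(1+\|\nabla\log\rho\|_\infty)$. By ellipticity, Young's inequality and Grönwall's lemma, $\|U^\theta(s)\|_{L^2(\rho^{\otimes N})}$ satisfies the bound (4.2).

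*Step 2: substitution.* Apply Lemma 4.1 to $z\mapsto U^{y-z}(s)$ and to $z\mapsto U^{y-sz}(t')$. This defines
$$\Phi(s,\mathbf x,y)=U^{y-Y(\mathbf x)}(s,\mathbf x),\qquad \Phi^\circ(s,\mathbf x,y)=U^{y-sY(\mathbf x)}(t',\mathbf x).$$
Both functions are regular and satisfy (4.2). Since $D_i(y-Y)=0$, the operator $D_i$ acts on $\Phi$ as $\nabla_i$ acts on $U^\theta$ at fixed $\theta$. Since also $\theta+Y=y$ after substitution, the equation for $U^\theta$ becomes $(\partial_s+\mathcal G)\Phi=0$. The identities for $\Phi^\circ$ follow directly from its definition. ∎

### 4.2. Testing against tensor powers

**Proposition 4.3.** *The following stopped processes are martingales.*

1. *Under (HP): $\langle u_s^{\otimes N},P_{t-s}F\rangle$ along (3.1), stopped no later than when $\|u-\mu\|$ reaches $1$.*
2. *Under (HA), if $\delta\le\min(\frac12,\varepsilon^2\varepsilon_0)$ and $N$ is large: $\langle u_s^{\otimes N},\Phi^\circ(s,\cdot,y_s)\rangle$ along the refresh and $\langle u_s^{\otimes N},\Phi(s,\cdot,y_s)\rangle$ along the evolution, both stopped at the exit, before killing is applied.*

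*Proof. Step 1: the generator of (3.1).* Let $\Psi(u)=\langle u^{\otimes N},\Phi\rangle$, where $\Phi$ is a trigonometric polynomial. Write $f_n=-\operatorname{div}(\alpha_nu)$. By (2.1),
$$\begin{aligned}\Big\langle u^{\otimes N},\frac1N\sum_{i\ne j}\kappa(x_i,x_j)\cdot\nabla_i\Phi\Big\rangle&=\frac1N\sum_nD^2\Psi[f_n,\beta_nu]\\&=\frac{N-1}N\sum_n\langle u,\beta_n\rangle D\Psi[f_n]+\frac1N\sum_nD^2\Psi\big[f_n,[\beta_n]_u\big].\end{aligned}$$
The first sum comes from the integral term of $b_N[u]$. The second is the Itô correction of (3.1). The remaining terms of $\mathcal L_N$ act on one particle and match the rest of the drift. Hence $\Psi(u_s)$ has drift $\langle u_s^{\otimes N},\mathcal L_N\Phi\rangle$.

*Step 2: the generators of the evolution and of the refresh.* Now let $\Phi$ also depend holomorphically on $y$. We have
$$M_p^*u=\langle u,L_y\phi_p\rangle u+J_p,\qquad \Gamma_{pq}u=\langle u,\Gamma_{pq}\rangle u+[\Gamma_{pq}]_u.$$
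Therefore (4.1) and (2.1) give
$$\begin{aligned}\langle u^{\otimes N},\mathcal G\Phi\rangle={}&D\Psi[L_y^*u]+\sum_p\langle u,L_y\phi_p\rangle\partial_p\Psi\\&+\frac1N\sum_p\partial_pD\Psi[J_p]+\frac1N\sum_{p,q}\langle u,\Gamma_{pq}\rangle\partial_p\partial_q\Psi\\&+\frac1{N^2}\sum_{p,q}\partial_p\partial_qD\Psi\big[[\Gamma_{pq}]_u\big].\end{aligned}$$
The first line is the drift of (3.4). The second is its Itô correction: the continuous brackets of $(u,u)$, $(y_p,u)$ and $(y_p,y_q)$ have densities $0$, $J_p/N$ and $2\langle u,\Gamma_{pq}\rangle/N$. By (2.2), the third line is exactly the contribution of the jumps (3.5).

In the same way,
$$\langle u^{\otimes N},Y\cdot\partial_y\Phi\rangle=\sum_p\langle u,\phi_p\rangle\partial_p\Psi+\frac1N\sum_p\partial_pD\Psi\big[[\phi_p]_u\big],$$
which is the generator of (3.6).

*Step 3: approximation.* The jumps have size $O(1/N)$. Up to and including the stopping time, $\|u\|$ is therefore bounded and $\operatorname{dist}(y,Q)\le2\varepsilon_0$.

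Apply Steps 1 and 2 to the Fourier partial sums $\Pi_j\Phi$ in $\mathbf x$ of the relevant backward solution. The stochastic integrals have bounded integrands. Along the evolution, the drift is $\langle u^{\otimes N},(\partial_s+\mathcal G)\Pi_j\Phi\rangle$. By regularity and Cauchy's estimates in $y$, it is bounded uniformly in $j$, and it tends to zero at each $(s,u,y)$. Dominated convergence concludes. The other two cases are identical. ∎

## 5. Propagation of chaos

### 5.1. An exponential energy estimate

Under (HP), set $v=u-\mu_t$ and $\mathcal E=\|v\|^2$. Under (HA), $\mathcal E$ was defined in Section 3.3, and we take $\varepsilon\le1$.

**Lemma 5.1.** *There is a constant $K_0$ independent of $\varepsilon$, and for each $\varepsilon$ there are $K$, $\delta_0\in(0,\frac12]$ and $N_0$, such that the following holds. If $N\ge N_0$ and $0\le\lambda\le48\gamma$, then, as long as $\mathcal E\le\delta_0^2$, the drift of $e^{\lambda N\mathcal E}$ is at most*
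$$\lambda\,\mathsf k\,(1+N\mathcal E)\,e^{\lambda N\mathcal E}.\tag{5.1}$$
*Here $\mathsf k=Kg(t)$ for (3.1) and for the evolution, and $\mathsf k=K_0\varepsilon^2$ for the refresh.*

*Proof. Step 1: the continuous part.* Under (HA) we require $\delta_0\le\varepsilon^2\varepsilon_0$, so that $|\tilde y|\le\varepsilon_0$. In the evolution, the drift of $v$ is $L_y^*v+(L_y^*-L^*_{\bar y_t})\mu_t$. Its contribution to the drift of $\|v\|^2$ is at most
$$-2\nu\|\nabla v\|^2+C\|\nabla v\|\big(\|v\|+|\tilde y|\,\|\mu_t\|_{H^1}\big).$$
For (3.1) the same bound holds with $1/N$ in place of $|\tilde y|\,\|\mu_t\|_{H^1}$, because
$$\|b_N[u]u-b(\cdot,\mu_t)\mu_t\|\le C(\|v\|+1/N).$$

In both cases, the noise acting on $u$ has squared Hilbert–Schmidt norm at most
$$\frac CN\|u\|_{H^1}^2\le\frac CN\big(g+\|\nabla v\|^2\big).$$
For (3.4), this follows from $\|J_p\|\le Cw_p\|u\|_{H^1}$ and $\sum_pw_p<\infty$. The drift of $\tilde y$ has norm at most $C(\|v\|+|\tilde y|)$. Its noise has squared Hilbert–Schmidt norm at most $C/N$, since $|\Gamma_{pq}|\le Cw_pw_q$.

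For large $N$, Itô's formula and Young's inequality give, between jumps,
$$d\mathcal E\le\big(-\nu\|\nabla v\|^2+C_\varepsilon g\,(\mathcal E+N^{-1})\big)dt+dM,\qquad d\langle M\rangle\le\frac{C_\varepsilon}N\,\mathcal E\,\big(g+\|\nabla v\|^2\big)dt.$$
In the drift of $e^{\lambda N\mathcal E}$, the coefficient of $\|\nabla v\|^2$ is nonpositive once $24\gamma C_\varepsilon\delta_0^2\le\nu$. The other terms satisfy (5.1).

*Step 2: the jumps.* Their total rate is $O(N)$. The increments of $(v,\varepsilon^2\tilde y)$ are centred and have norm at most $C/N$. Hence
$$\mathbb E\Delta\mathcal E\le CN^{-2},\qquad N|\Delta\mathcal E|\le C(\sqrt{\mathcal E}+N^{-1}).$$
Since $e^x\le1+x+Cx^2$ for bounded $x$, the jumps contribute at most $C\lambda(1+N\mathcal E)e^{\lambda N\mathcal E}$.

*Step 3: the refresh.* The pair $(v,\varepsilon^2\tilde y)$ has drift $(0,\varepsilon^2\langle v,\phi\rangle)$. Its noise has squared Hilbert–Schmidt norm at most $C\varepsilon^2/N$. So
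$$d\mathcal E\le C\varepsilon^2(\mathcal E+N^{-1})\,ds+dM,\qquad d\langle M\rangle\le C\varepsilon^2N^{-1}\mathcal E\,ds,$$
with $C$ independent of $\varepsilon$. This gives (5.1). ∎

We will use the following consequence. If $\lambda(\cdot)\in[0,48\gamma]$ solves $\lambda'=-\mathsf k\lambda$, then the drift of $e^{\lambda N\mathcal E}$ is at most $-\lambda'e^{\lambda N\mathcal E}$. Therefore, while $\mathcal E\le\delta_0^2$,
$$e^{\lambda(1+N\mathcal E)}\ \text{ is a supermartingale.}\tag{5.2}$$

### 5.2. Proof of Theorem 3.1

Existence, uniqueness and conservation of mass are proved in Appendix A.

*Step 1: the barrier.* Set
$$r(t)^2=\delta_0^2\exp\Big(-2K\int_t^Tg\Big),\qquad \tau=\inf\{t:\|v_t\|\ge r(t)\},$$
and consider the stopped solution before killing. Let
$$V_t=\exp\big(\gamma N(2\mathcal E_t-r(t)^2)\big).$$
Before $\tau$ we have $\mathcal E\le r^2$. By Lemma 5.1, the drift of $V$ is at most
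$$2\gamma Kg\,(1+N\mathcal E-Nr^2)\,V\le2\gamma Kg\,V.$$
Moreover, $V_0=e^{-\gamma Nr(0)^2}$ and $V_\tau=e^{\gamma N\|v_\tau\|^2}$. Since $g$ is integrable, Lemma 2.1 gives
$$\mathbb E\big[\|u_\tau^{\otimes N}\|_{L^1};\tau\le T\big]\le\mathbb EV_{\tau\wedge T}\le Ce^{-\gamma Nr(0)^2}.\tag{5.3}$$
As $\|u_\tau\|_{L^1}\ge1$, this also bounds $\mathbb P(\tau\le T)$.

*Step 2: proof of (3.2).* Let $F$ be smooth with $|F|\le1$. By Proposition 4.3,
$$\langle p^N_t,F\rangle=\mathbb E\big[\langle u_t^{\otimes N},F\rangle;\tau>t\big]+\mathbb E\big[\langle u_\tau^{\otimes N},P_{t-\tau}F\rangle;\tau\le t\big].$$
Since $|P_{t-\tau}F|\le1$, the last term is bounded by (5.3). Taking the supremum over $F$ proves (3.2) for $k=N$. The killed process either has mass one or vanishes, so integrating out variables gives the other values of $k$.

*Step 3: proof of (3.3).* Apply (5.2) with $\lambda(t)=\gamma e^{-K\int_0^tg}$. This gives $\mathbb E[e^{cN\|v_t\|^2};\tau>t]\le C$. The event $\{\tau\le t\}$ has exponentially small probability, and on it $\|u_t-\mu_t\|=\|\mu_t\|\le C$. Decreasing $c$ completes the proof. ∎

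### 5.3. Proof of Theorem 3.2

The bound (4.2) is useful only over short times. The refreshes allow us to apply it on one stage at a time, and to propagate the errors with the real semigroup $P_t$.

*Step 1: choice of the parameters.* First choose $\varepsilon\le1$ with $K_0\varepsilon^2\le\log2$. Then take $K$ and $\delta=\delta_0\le\varepsilon^2\varepsilon_0$ from Lemma 5.1.

The set $\{\mu_t:t\le T\}$ is compact in $L^2$. Convolution with one fixed mollifier therefore gives smooth probability densities $\rho_t\ge m_*$ with
$$\|\rho_t-\mu_t\|\le\delta/2,\qquad \sup_t\|\nabla\log\rho_t\|_\infty<\infty.$$
Finally, choose $n_*$ so large that, on every stage:

- $K\int_{t_n}^{t_{n+1}}g\le\log2$;
- $\|\mu_t-\rho_{t_n}\|\le\delta$ for $t\in[t_n,t_{n+1}]$;
- the bound (4.2), with $\rho=\rho_{t_n}$, is at most $Ce^{\gamma N\delta^2}$.

*Step 2: exponential moments over one stage.* Condition on $u_{t_n}$, and suppose that the process is alive. Then $\|v_{t_n}\|\le r_n\le\delta/7$. Fix $t\in(t_n,t_{n+1}]$. Let $\mathcal E^*$ be the value of $\mathcal E$ at the exit, or at time $t$ if no exit has occurred by then.

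Apply (5.2) with $\lambda$ starting at $48\gamma$ during the refresh, and at $24\gamma$ during the evolution. By Step 1, $\lambda$ is divided by at most two in each phase. Hence
$$\mathbb E\,e^{12\gamma N\mathcal E^*}\le Ce^{48\gamma N\|v_{t_n}\|^2}.\tag{5.4}$$
In particular, an exit has probability at most $Ce^{-11\gamma N\delta^2}$.

*Step 3: the error due to exits.* Take $\Phi$ and $\Phi^\circ$ from Proposition 4.2 with $t'=t_n$. Since $\Phi^\circ(1)=\Phi(t_n)$, the two martingales of Proposition 4.3 join into one. It starts at $\langle u_{t_n}^{\otimes N},P_{t-t_n}F\rangle$. If there is no exit, it ends at $\langle u_t^{\otimes N},F\rangle$.

At an exit, $\|v\|\le2\delta$ for large $N$, and so $\|u-\rho_{t_n}\|\le3\delta$. By the Cauchy–Schwarz inequality, Lemma 2.1 and Step 1, the martingale then has modulus at most $Ce^{10\gamma N\delta^2}$. Combining this with Step 2 and taking the supremum over $F$, we get
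$$\big\|P^*_{t-t_n}u_{t_n}^{\otimes N}-\mathbb E[u_t^{\otimes N};\text{no exit}]\big\|_{L^1}\le Ce^{-\gamma N\delta^2}.\tag{5.5}$$
When $t=t_{n+1}$, the value of $u_t$ here is the one before the additional killing.

*Step 4: the additional killing.* Recall that $r_{n+1}=7r_n$. By Lemma 2.1 and (5.4),
$$\mathbb E\big[\|u_{t_{n+1}}^{\otimes N}\|_{L^1};\text{no exit},\ \|v_{t_{n+1}}\|>r_{n+1}\big]\le Ce^{48\gamma Nr_n^2-11\gamma Nr_{n+1}^2}\le Ce^{-\gamma Nr_0^2}.\tag{5.6}$$

*Step 5: conclusion.* Let $q_t=\mathbb E[u_t^{\otimes N}]$ for the killed process. Averaging (5.5) and (5.6) over $u_{t_n}$ gives
$$\|q_t-P^*_{t-t_n}q_{t_n}\|_{L^1}\le Ce^{-\gamma Nr_0^2},\qquad t\in(t_n,t_{n+1}].$$
We have $q_0=p^N_0$, and $P^*_t$ is a contraction of $L^1$. Summing over the $n_*$ stages proves (3.2) for $k=N$, and hence for all $k$.

Steps 2 and 4 also bound the probability of killing. By Jensen's inequality, (5.4) remains true when both exponents are multiplied by any $\vartheta\in(0,1]$. Iterating it backwards over the stages, starting with $\vartheta=4^{-n_*}$, gives $\mathbb E[e^{cN\|v_t\|^2};u_t\ne0]\le C$. Then (3.3) follows as before. ∎

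### 5.4. Proofs of Corollary 3.3 and Proposition 3.4

*Proof of Corollary 3.3.* By (3.3),
$$\|G_m\|_{L^2}\le\mathbb E\|u_t-\mu_t\|^m\le(Cm/N)^{m/2}.$$
Expand $(\mu_t+v_t)^{\otimes k}$ on the event $\{u_t\ne0\}$. Since $\int v_t=0$ there, the terms indexed by different sets $S$ are orthogonal in $L^2(1/\mu_t^{\otimes k})$. This norm dominates the $L^1$ norm. For $k\le cN$, the terms with $|S|>n$ have total squared norm at most
$$\sum_{m>n}\binom km\Big(\frac{Cm}N\Big)^m\le\sum_{m>n}\Big(\frac{Cek}N\Big)^m\le2\Big(\frac{Cek}N\Big)^{n+1}.$$
Together with (3.2), this proves the expansion.

The same computation applies to $(\mu_t+G_1)^{\otimes k}$. Taking $n=1$ and using $G_0=1-O(e^{-cN})$, we obtain
$$\|p_t^{k,N}-(\mu_t+G_1)^{\otimes k}\|_{L^1}\le Ck/N.$$
Since $\|p_t^{1,N}-\mu_t-G_1\|_{L^1}\le Ce^{-cN}$, the last assertion follows for $k\le cN$. It is trivial for larger $k$. ∎

*Proof of Proposition 3.4.* Here (HP) holds and $\mu_t=1$. Let $h(t)=\mathbb E\cos(X^1_t-X^2_t)$. Itô's formula and exchangeability give
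$$h'=-2h-\frac1N+\frac1N\mathbb E\cos\big(2X^1-2X^2\big)-\frac{N-2}N\Big(h-\mathbb E\cos\big(2X^1-X^2-X^3\big)\Big).$$
By (3.2) and (3.3), a character with $m$ nonzero frequencies has expectation $O(N^{-m/2})$. Hence $h'=-3h-1/N+O(N^{-3/2})$ with $h(0)=0$, and so
$$h(t)=-\frac{1-e^{-3t}}{3N}+O(N^{-3/2}).$$
On the other hand, $\langle\pi^{\otimes2},\cos(x_1-x_2)\rangle=|\langle\pi,e^{ix}\rangle|^2\ge0$ for every real $\pi$. ∎

## Appendix A. Well-posedness of the equations

We use the variational theorem of Krylov and Rozovskii [15], in the form of [18, Theorems 4.2.4 and 4.2.5]. Consider an equation in the triple $H^1\subset L^2\subset H^{-1}$ whose coefficients are progressively measurable, hemicontinuous, weakly monotone, coercive and of linear growth. It has a unique solution, continuous in $L^2$ and square integrable in $H^1$, and Itô's formula holds for its squared norm. Complex spaces are regarded as real ones.

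*Step 1: equations (3.1) and (3.6).* Let $\hat u$ be the projection of $u$ onto the closed unit ball of $L^2$ centred at $\mu_t$ (at $\mu_{t_n}$ in a refresh). Replace $u$ by $\hat u$ in the nonlinear terms, which makes them globally Lipschitz. Equation (3.6) becomes an SDE with Lipschitz coefficients in a Hilbert space. In (3.1), the gradient noise contributes $O(N^{-1})\|\nabla u\|^2$ to the energy, so the variational theorem applies for large $N$. The truncation has no effect before killing.

*Step 2: equation (3.4).* In the coefficients, replace $y$ by its projection onto the ball of radius $\varepsilon_0$ centred at $\bar y_t$. Replace $u$ by $\hat u$, except in $L_y^*u$ and in the divergence term of $J_p$.

The equation for $y$ now has bounded Lipschitz coefficients. For a prescribed adapted $y$, the variational theorem applies to the equation for $u$. Two inputs $y,y'$ give solutions satisfying
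$$d\|u-u'\|^2+\nu\|\nabla(u-u')\|^2dt\le C\big(\|u-u'\|^2+(1+\|u'\|_{H^1}^2)|y-y'|^2\big)dt+dM.\tag{A.1}$$

Define $(u^j,y^j)$ by freezing $y$, in the equation for $u$, on the intervals of a grid of mesh $1/j$. Then $\mathbb E\int\|u^j\|_{H^1}^2\le C$. The largest oscillation $\omega_j$ of $y^j$ on a grid interval tends to zero in $L^2(\mathbb P)$.

Add the Lipschitz estimate for $|y^j-y^{j'}|^2$ to (A.1), and multiply by $\exp(-C\int(1+\|u^{j'}\|^2_{H^1}))$. At every stopping time before $\int\|u^{j'}\|^2_{H^1}$ reaches $R$, we obtain
$$\mathbb E\Big[\|u^j-u^{j'}\|^2+|y^j-y^{j'}|^2+\int\|\nabla(u^j-u^{j'})\|^2\Big]\le C_R\,\mathbb E[\omega_j^2+\omega_{j'}^2].$$
The sequence is therefore Cauchy in probability, both uniformly in $L^2\times\ell^2$ and in $L^2_tH^1$. Its limit is a solution, and the same estimate gives uniqueness. The jumps have finite total rate and are inserted one at a time.

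*Step 3: mass.* We have $\int[f]_u=\langle u,f\rangle(1-\int u)$. In each of the three dynamics, $1-\int u$ thus solves a linear homogeneous equation up to killing. It starts at zero, so it stays there.

*Step 4: the limiting equation.* Prescribe the measure argument in the coefficients. The linear Fokker–Planck equation then has a solution made of probability densities, with a uniform bound in $C_tL^2\cap L^2_tH^1$.

Under (HP), the energy estimate shows that an iterate of the resulting map is a contraction in $C_tL^2$. Under (HA), the map $y\mapsto\langle\mu,\phi\rangle$ on $C([0,T];Q)$ is continuous by the deterministic version of (A.1). Its image consists of uniformly Lipschitz paths in the compact convex set $Q$. Schauder's theorem gives a fixed point, and (A.1) gives uniqueness.

## Appendix B. Proof of Lemma 4.1

Choose $\ell\ge1$ such that $\sum_{p>\ell}w_p<\min(\frac14,\frac12\varepsilon_0^2)$. Set
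$$(R_p,q_p)=\begin{cases}\big(\varepsilon_0/\sqrt{2\ell},\ \tfrac12\big)&\text{if }p\le\ell,\\ \big(\sqrt{w_p},\ \sqrt{w_p}\big)&\text{if }p>\ell.\end{cases}$$
Then $\sum_pR_p^2<\varepsilon_0^2$. Cover $Q$ by finitely many relatively open sets
$$Q_j=\{z\in Q:\ |z_p-z^j_p|<R_p/2\ \text{ for }p\le\ell\},$$
where $z^j\in Q$ and $z^j_p=0$ for $p>\ell$. On $Q_j$ we have $|z_p-z_p^j|\le q_pR_p$ for every $p$.

Let $c_\alpha$ be the Taylor coefficients of $f$ at $z^j$, indexed by finitely supported multi-indices. Cauchy's estimates give $\|c_\alpha\|\le R^{-\alpha}\sup\|f\|$ in any of the norms considered. Since $\prod_p(1-\frac32q_p)^{-1}<\infty$, we also have
$$\sum_\alpha(1+|\alpha|)^2q^\alpha<\infty.$$
The series $\sum_\alpha c_\alpha(z-z^j)^\alpha$ therefore converges absolutely on $Q_j$. Its sum is $f(z)$ for finitely supported $z$, and then for all $z\in Q_j$ by continuity.

Furthermore, $\sum_\alpha|c_\alpha|R^\alpha q^\alpha$ has $L^2(\rho^{\otimes N})$ norm at most $C\sup\|f\|$. For almost every $\mathbf x$, the series thus converges uniformly in $z$ and defines a continuous version of $f$ on $Q_j$. These versions agree on a countable dense subset of each overlap, hence on the whole overlap. Summing over $j$ proves the stated bound.

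Finally, on the open set $\{Y\in Q_j\}$, the derivatives of order at most two of $(Y-z^j)^\alpha$ are bounded by $C(1+|\alpha|)^2R^\alpha q^\alpha$. If $f$ is bounded in $H^2$, the series for $f[Y]$ consequently converges in $H^2$ on that set. It can then be differentiated term by term, which gives the chain rule. ∎

## References

[1] D. G. Aronson, Non-negative solutions of linear parabolic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1968).

[2] I. Carusotto, Y. Castin, J. Dalibard, $N$-boson time-dependent problem: a reformulation with stochastic wave functions, *Phys. Rev. A* 63 (2001).

[3] J.-F. Chassagneux, Ł. Szpruch, A. Tse, Weak quantitative propagation of chaos via differential calculus on the space of measures, *Ann. Appl. Probab.* 32 (2022).

[4] P.-E. Chaudru de Raynal, N. Frikha, From the backward Kolmogorov PDE on the Wasserstein space to propagation of chaos for McKean–Vlasov SDEs, *J. Math. Pures Appl.* 156 (2021).

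[5] F. Cornalba, J. Fischer, The Dean–Kawasaki equation and the structure of density fluctuations in systems of diffusing particles, *Arch. Ration. Mech. Anal.* 247 (2023).

[6] F. Cornalba, J. Fischer, J. Ingmanns, C. Raithel, Density fluctuations in weakly interacting particle systems via the Dean–Kawasaki equation, arXiv:2303.00429.

[7] P. Diaconis, D. Freedman, Finite exchangeable sequences, *Ann. Probab.* 8 (1980).

[8] P. D. Drummond, C. W. Gardiner, Generalised $P$-representations in quantum optics, *J. Phys. A* 13 (1980).

[9] M. Duerinckx, P.-E. Jabin, Approximate Liouville flow method for mean field, arXiv:2612.40996.

[10] C. W. Gardiner, S. Chaturvedi, The Poisson representation I. A new technique for chemical master equations, *J. Stat. Phys.* 17 (1977).

[11] A. Gilchrist, C. W. Gardiner, P. D. Drummond, Positive $P$ representation: application and validity, *Phys. Rev. A* 55 (1997).

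[12] E. Hess-Childs, K. Rowan, Higher-order propagation of chaos in $L^2$ for interacting diffusions, *Probab. Math. Phys.* 6 (2025).

[13] S. Janson, T. Konstantopoulos, L. Yuan, On a representation theorem for finitely exchangeable random vectors, *J. Math. Anal. Appl.* 442 (2016).

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[15] N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations, *J. Soviet Math.* 16 (1981).

[16] V. Konarovskyi, T. Lehmann, M. von Renesse, On Dean–Kawasaki dynamics with smooth drift potential, *J. Stat. Phys.* 178 (2020).

[17] D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, *Probab. Math. Phys.* 4 (2023).

[18] W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.

[19] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

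[20] A.-S. Sznitman, Topics in propagation of chaos, *Lecture Notes in Math.* 1464, Springer, 1991.
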